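\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the error bounds for\\ Sigma Delta quantization of images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Sigma Delta quantization, the error is moved to high frequencies, which is also where the edges of an image live. Lyu and Wang showed that a total variation decoder can tell the two apart: a signal with $s$ jumps is recovered with error $O(\sqrt s)$, and the error decays polynomially in the number of samples if the jumps are well-separated. Their proof of the second result is long and rests on the interpolating trigonometric polynomials of super-resolution theory. We give a self-contained proof of about one page, which uses summation by parts and one explicit bump function at each jump. The argument weakens the hypothesis $M\geq128$ on the separation parameter to $M\geq2$, and for piece-wise linear signals it improves the dependence on the resolution $L$ from $L^2$ to $L$. The $O(\sqrt s)$ bounds in one and two dimensions follow from the same principle in a few lines.
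\end{abstract}

\section{Introduction}
\subsection{Sigma Delta quantization and noise shaping}
A quantizer replaces a signal $x\in[0,1]^N$ by a vector $q$ with entries in a finite alphabet, and a decoder computes an approximation $\hat x$ from $q$. If the alphabet has step-size $\delta$, rounding each sample separately can leave an $\ell_2$ error of order $\sqrt N\delta$. The $r^{\text{th}}$-order $\Sigma\Delta$ quantizer feeds earlier rounding errors back into the input, so that
\begin{equation}\label{eq:shape}
x-q=D^ru,\qquad \|u\|_\infty\leq\delta/2,
\end{equation}
where $D$ is the finite difference matrix. By summation by parts, $x-q$ is then almost orthogonal to the samples of any smooth function. This noise shaping effect underlies the analysis of bandlimited signals by Daubechies and DeVore \cite{DD}.

\subsection{A review of the existing proof}
Lyu and Wang \cite{LW} treated signals that are piece-wise constant ($\beta=1$) or piece-wise linear ($\beta=2$). Their decoders minimize the $\ell_1$-norm of the $\beta^{\text{th}}$-order differences among the signals consistent with \eqref{eq:shape}. Four of their five main theorems \cite[Theorems 3.1, 3.4--3.6]{LW} are versions of the bound $\|\hat x-x\|_2\leq C\sqrt s\,\delta$, where $s$ is the number of nonzero differences. The fifth \cite[Theorem 3.7]{LW} takes most of the work. It assumes that the nonzero differences are at least $2N/M$ samples apart, with $M\geq128$ and $r\geq2$, and concludes that
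\begin{equation}\label{eq:LW}
\|P_L(\hat x-x)\|_\infty\leq C\,\frac{L^2}{N^r}M^{r+\beta-2}\delta,\qquad 1\leq L\leq N/2,
\end{equation}
where $P_L$ keeps the frequencies up to $L$.

The proof of \eqref{eq:LW} in \cite{LW} first bounds the error on the frequencies up to $M$, and then extrapolates to higher frequencies. The extrapolation follows Li's simplified version \cite{Li} of the stability analysis of Cand\`es and Fernandez-Granda \cite{CF13}. One trigonometric polynomial of degree $M$ interpolates signs and yields separate estimates near and far from the jumps. A second one interpolates the values and slopes of a kernel. Both are imported from the construction in \cite{CF14}, which inverts an interpolation system by means of numerical estimates for the squared Fej\'er kernel. Finally, one bounds the first and second discrete antiderivatives of the Dirichlet kernel.

We know of no other proof of \eqref{eq:LW}. Later work on $\Sigma\Delta$ halftoning \cite{KV,KL} concerns bandlimited images, and \cite{GL} concerns quantized Fourier measurements.

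\subsection{Contribution}
We prove all five theorems without using any result of \cite{LW} or of super-resolution theory. The main observation is that \eqref{eq:LW} is not an extrapolation problem. In super-resolution, nothing is known above frequency $M$, so a dual certificate has to be bandlimited. Under \eqref{eq:shape} it only has to be smooth. It can therefore be built from bumps with disjoint supports, and no linear system arises. Moreover, we put the sinusoid to be tested inside the certificate. This bounds each Fourier coefficient of the error directly, so the near and far estimates, the second interpolant and the kernel bounds are all unnecessary. The $O(\sqrt s)$ bounds already have short proofs in \cite{LW}. There our gain is modest: a single inequality gives all four.

Several ingredients are borrowed. Controlling an error by the distance of a vector to a scaled subdifferential is standard in denoising; see Oymak and Hassibi \cite{OH} and, for total variation penalties, \cite{GLCS}. Closest to our certificate are the interpolating vectors of Ortelli and van de Geer \cite{OG}, which match the signs of the jumps, have small higher-order differences, and are not bandlimited. Paying for a Taylor remainder with the quadratic decay of a certificate is an idea from \cite{CF13,Li}. The identity $\|w\|_2^2=\langle D^{-\beta}w,(D^\beta)^Tw\rangle$ is used as in \cite{LW}.

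Section \ref{sec:method} recalls the setting, and Section \ref{sec:main} contains the complete proofs. The appendix, on which these proofs do not depend, discusses the growth of the constant in $r$.

\section{The quantization method}\label{sec:method}
The encoders, image classes and decoders in this section are those of \cite{LW}.

\subsection{The encoders}\label{sec:enc}
Vectors are indexed by $0,\dots,N-1$, and $1\leq r\leq N$. We set $(Dv)_n=v_n-v_{n-1}$ with $v_{-1}=0$. The circulant matrix $D_1$ is given by the same formula with $v_{-1}=v_{N-1}$.

\begin{itemize}
\item Column encoder. Starting from $u_n=0$ for $n<0$, round $x_n+\sum_{j=1}^r(-1)^{j-1}\binom rj u_{n-j}$ to the nearest element $q_n$ of the alphabet, and let $u_n$ be the rounding error. The alphabet has step-size $\delta$ and extends over $[0,1]$ enlarged by $(2^r-1)\delta/2$ on each side. By induction, the number being rounded stays in this interval, and \eqref{eq:shape} holds. For Class 3 below, the last $r$ samples are rounded with the finer step-size $2(2N)^{-r}\delta$, so that $|u_n|\leq(2N)^{-r}\delta$ for $n\geq N-r$.
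\item 2D encoder. For $X\in[0,1]^{N\times N}$, the equation $X-Q=D^rU(D^r)^T$ is solved entry by entry in the same way. With $4^r-1$ in place of $2^r-1$, the same induction bounds the entries of $U$ by $\delta/2$.
\end{itemize}
These bounds on $u$ and $U$ are the only properties of the encoders that we use.

\subsection{Notation and assumptions}
Inner products and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ of arrays are taken entry-wise, $\|\cdot\|_F$ is the Frobenius norm, and $\|A\|$ is the Euclidean operator norm of a linear map $A$. Note that $D$ has operator norm at most $2$ on $\ell_1$, $\ell_2$ and $\ell_\infty$. We write $\sigma_s(y)$ for the $\ell_1$-norm of $y$ after its $s$ entries of largest magnitude are removed. Let $\mathcal F_kw=\sum_nw_ne^{-2\pi ikn/N}$, and let $P_L$ be the orthogonal projection onto the frequencies $|k|\leq L$. Functions on $\mathbb T=\mathbb R/\mathbb Z$ are real-valued, and boldface denotes sampling: $\mathbf f=(f(n/N))_{n=0}^{N-1}$.

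Throughout, $\beta\in\{1,2\}$, and $\lesssim$ hides a constant that depends only on $r$. The constants obtained in \cite{LW} also depend on $r$, and for \eqref{eq:LW} this is unavoidable by Proposition \ref{pro:r}.

\begin{definition}[$\Lambda_M$-minimum separation]
A vector $y\in\mathbb R^N$ satisfies the $\Lambda_M$-minimum separation condition if any two of the points $n/N$ with $y_n\neq0$ are at distance at least $2/M$ in $\mathbb T$.
\end{definition}

\subsection{The decoders}
There is one decoder for each of three classes of images.
\begin{itemize}
\item Class 1: for each column $x$, the vector $(D^\beta)^Tx$ is sparse or nearly so. The decoder is
\begin{equation}\label{eq:dec1}
\hat x\in\argmin_z\|(D^\beta)^Tz\|_1\quad\text{subject to}\quad\|D^{-r}(z-q)\|_\infty\leq\delta/2.
\end{equation}
\item Class 2: the pair $\nabla^\beta X:=((D^\beta)^TX,\,XD^\beta)$ is sparse or nearly so. The decoder is
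\begin{equation}\label{eq:dec2}
\hat X\in\argmin_Z\|\nabla^\beta Z\|_1\quad\text{subject to}\quad\|D^{-r}(Z-Q)(D^{-r})^T\|_\infty\leq\delta/2.
\end{equation}
\item Class 3: for each column $x$, the vector $D_1^\beta x$ satisfies the $\Lambda_M$-minimum separation condition. The decoder is
\begin{equation}\label{eq:dec3}
\hat x\in\argmin_z\|D_1^\beta z\|_1\quad\text{subject to}\quad
\begin{cases}
\|D^{-r}(z-q)\|_\infty\leq\delta/2,\\
|(D^{-r}(z-q))_n|\leq(2N)^{-r}\delta\ \text{ for }n\geq N-r.
\end{cases}
\end{equation}
\end{itemize}
By Section \ref{sec:enc}, the true signal is feasible in each case. All results below hold for every minimizer.

\section{Main theorems and their proofs}\label{sec:main}
Minimality enters only through the following form of the subgradient inequality.

\begin{lemma}\label{lem:sub}
Let $y,h,p$ be real vectors with $\|y+h\|_1\leq\|y\|_1$ and $\|p\|_\infty\leq1$. If $p_n=\sgn y_n$ for all $n$ in a set $S$, then $\langle p,h\rangle\leq2\sum_{n\notin S}|y_n|$.
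\end{lemma}
\begin{proof}
We have $\langle p,h\rangle=\langle p,y+h\rangle-\langle p,y\rangle\leq\sum_n(|y_n|-p_ny_n)$, and the terms with $n\in S$ vanish.
\end{proof}

To bound $\langle g,h\rangle$ for a test vector $g$, we correct a multiple of $g$ so that it becomes such a $p$, and then estimate only the correction. The correction will be sparse for Classes 1 and 2, and smooth for Class 3.

\subsection{Class 1: Columns without separation}
\begin{theorem}\label{thm:1}
Let $r\geq\beta$ and $x\in[0,1]^N$, and let $\hat x$ solve \eqref{eq:dec1}. For every $s$,
\[
\|\hat x-x\|_2\lesssim\sqrt s\,\delta+\sqrt{\sigma_s((D^\beta)^Tx)\,\delta}.
\]
In particular, $\|\hat x-x\|_2\lesssim\sqrt s\,\delta$ if $(D^\beta)^Tx$ has at most $s$ nonzero entries.
\end{theorem}
\begin{proof}
Put $w=\hat x-x$, $A=(D^\beta)^T$ and $g=D^{-\beta}w$, so that $\langle g,Aw\rangle=\|w\|_2^2$. Since $x$ and $\hat x$ are feasible, $\|g\|_\infty\leq\gamma:=2^{r-\beta}\delta$. Let $S$ index the $s$ entries of $Ax$ of largest magnitude, and let $p$ equal $\sgn(Ax)$ on $S$ and $g/\gamma$ elsewhere. Then $\|g-\gamma p\|_2\leq2\gamma\sqrt s$. The Cauchy--Schwarz inequality and Lemma \ref{lem:sub}, with $y=Ax$ and $h=Aw$, give
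\begin{equation}\label{eq:one}
\|w\|_2^2=\langle g-\gamma p,Aw\rangle+\gamma\langle p,Aw\rangle\leq2\gamma\sqrt s\,\|A\|\,\|w\|_2+2\gamma\sigma_s(Ax).
\end{equation}
Hence $\|w\|_2\leq2\gamma\sqrt s\,\|A\|+\sqrt{2\gamma\sigma_s(Ax)}$, and $\|A\|\leq2^\beta$.
\end{proof}

\subsection{Class 2: Two-dimensional quantization}
\begin{theorem}\label{thm:2}
Let $r\geq\beta$ and $X\in[0,1]^{N\times N}$, and let $\hat X$ solve \eqref{eq:dec2}. For every $s$,
\[
\|\hat X-X\|_F\lesssim\sqrt s\,\delta+\sqrt{\sigma_s(\nabla^\beta X)\,\delta}.
\]
\end{theorem}
\begin{proof}
Put $w=\hat X-X$, $A=\nabla^\beta$ and $g=(D^{-\beta}w,0)$, so that $\langle g,Aw\rangle=\|w\|_F^2$. By feasibility, $w=D^rV(D^r)^T$ with $\|V\|_\infty\leq\delta$, and so $\|g\|_\infty\leq\gamma:=2^{2r-\beta}\delta$. Now \eqref{eq:one} applies as before, with $\|A\|\leq2^{\beta+1/2}$.
\end{proof}

Theorem \ref{thm:1} is \cite[Theorems 3.1 and 3.4]{LW}. Theorem \ref{thm:2} with $r=\beta=1$ gives \cite[Theorems 3.5 and 3.6]{LW}; for the latter, note that $\sigma_{2s}(\nabla^1X)\leq\sigma_s(D^TX)+\sigma_s(XD)$.

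\subsection{Class 3: Columns with minimum separation}
\begin{theorem}\label{thm:3}
Let $r\geq1$, $M\geq2$ and $x\in[0,1]^N$. Assume that $D_1^\beta x$ satisfies the $\Lambda_M$-minimum separation condition, and let $\hat x$ solve \eqref{eq:dec3}. Then
\begin{equation}\label{eq:coef}
\frac1N|\mathcal F_k(\hat x-x)|\lesssim\frac{\max(1,|k|)^{2-\beta}}{N^r}M^{r+\beta-2}\delta,\qquad|k|\leq N/2,
\end{equation}
and consequently
\begin{equation}\label{eq:main}
\|P_L(\hat x-x)\|_\infty\lesssim\frac{L^{3-\beta}}{N^r}M^{r+\beta-2}\delta,\qquad1\leq L\leq N/2.
\end{equation}
\end{theorem}

\begin{remark}
For $\beta=1$, \eqref{eq:main} is \eqref{eq:LW}. For $\beta=2$, it is stronger by a factor of $L$. Parseval's identity gives $\|w\|_2\leq\max_k|\mathcal F_kw|$, so applying \eqref{eq:coef} to the $N$ columns of an image yields
\[
\|\hat X-X\|_F\lesssim M^{r+\beta-2}N^{7/2-r-\beta}\delta.
\]
This improves the bound in \cite[Remark 3.8]{LW} by a factor of $N^{\beta-1/2}$.
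\end{remark}

\subsubsection{Proof of Theorem \ref{thm:3}}
Write $w=\hat x-x$, $y=D_1^\beta x$ and $h=D_1^\beta w$. By minimality, $\|y+h\|_1\leq\|y\|_1$. The first lemma is summation by parts, and uses only feasibility.

\begin{lemma}\label{lem:parts}
For every integer $j\geq0$ and every $f\in C^{r+j}(\mathbb T)$,
\[
|\langle\mathbf f,D_1^jw\rangle|\leq\big(\|f^{(r+j)}\|_{L^\infty}+2\|f^{(j)}\|_{L^\infty}\big)N^{1-r-j}\delta.
\]
\end{lemma}
\begin{proof}
Split $D^{-r}w=v+v'$, where $v'$ carries the last $r$ entries and $v$ the others. Since $x$ and $\hat x$ are feasible,
\[
\|v\|_1\leq N\delta,\qquad\|D^rv'\|_1\leq2^r\cdot r\cdot2(2N)^{-r}\delta\leq2N^{1-r}\delta.
\]
As $v$ ends in $r$ zeros, no wrap-around occurs in $D_1^rv$, that is, $D^rv=D_1^rv$. Therefore
\[
\langle\mathbf f,D_1^jw\rangle=\langle(D_1^T)^{r+j}\mathbf f,v\rangle+\langle(D_1^T)^j\mathbf f,D^rv'\rangle.
\]
The entries of $(D_1^T)^\ell\mathbf f$ are, up to sign, $\ell^{\text{th}}$-order differences of $f$ with step $1/N$. By the mean value theorem they are at most $N^{-\ell}\|f^{(\ell)}\|_{L^\infty}$ in magnitude, and the claim follows.
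\end{proof}

The second lemma trades a test function with two controlled derivatives for one with as many as we like. It is the only place where separation is used.

\begin{lemma}\label{lem:bump}
For each integer $m\geq2$ there is a constant $K_m\geq1$, depending only on $m$, with the following property. If $g\in C^2(\mathbb T)$ satisfies
\begin{equation}\label{eq:g}
\|g^{(j)}\|_{L^\infty}\leq M^j/2,\qquad j=0,1,2,
\end{equation}
then there is $f\in C^m(\mathbb T)$ such that $\langle\mathbf g,h\rangle\leq-\langle\mathbf f,h\rangle$ and $\|f^{(j)}\|_{L^\infty}\leq K_mM^j$ for $0\leq j\leq m$.
\end{lemma}
\begin{proof}
Let $\phi(\tau)=(1-\tau^2)^{m+1}$ on $[-1,1]$, and note that $0\leq\phi\leq1-\tau^2$. The open arcs of radius $1/M$ around the points $\xi=n/N$ with $y_n\neq0$ are disjoint. Set $f=0$ outside these arcs, and on the arc around $\xi=n/N$ set
\[
f\Big(\xi+\frac\tau M\Big)=\phi(\tau)\Big(\sgn y_n-g(\xi)-\frac{g'(\xi)}M\,\tau\Big),\qquad|\tau|<1.
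\]
The right-hand side is a combination of the two fixed functions $\phi(\tau)$ and $\tau\phi(\tau)$, with coefficients of magnitude at most $3/2$. Both functions vanish at $\pm1$ together with their first $m$ derivatives. Hence $f\in C^m(\mathbb T)$, and the chain rule gives the derivative bounds.

Now let $p=f+g$. Outside the arcs, $|p|\leq1/2$. On the arc around $\xi$,
\[
p=\phi\sgn y_n+(1-\phi)g+\phi R,\qquad R=g\Big(\xi+\frac\tau M\Big)-g(\xi)-\frac{g'(\xi)}M\,\tau.
\]
Taylor's theorem and \eqref{eq:g} give $|R|\leq\tau^2/4\leq(1-\phi)/4$. Thus $|p|\leq\phi+\frac34(1-\phi)\leq1$, and $p(\xi)=\sgn y_n$. Lemma \ref{lem:sub}, with $S$ the support of $y$, yields $\langle\mathbf f+\mathbf g,h\rangle\leq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
Put $m=r+\beta\geq2$. Lemma \ref{lem:parts} with $j=0$ and $f=1$ gives $|\mathcal F_0w|\leq2N^{1-r}\delta$, which proves \eqref{eq:coef} for $k=0$.

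Let $1\leq|k|\leq N/2$ and $\omega=2\pi|k|$. Write $\mathcal F_kh=|\mathcal F_kh|e^{i\theta}$ and $c(t)=\cos(2\pi kt+\theta)$, so that $|\mathcal F_kh|=\langle\mathbf c,h\rangle$. We claim that
\begin{equation}\label{eq:hk}
|\mathcal F_kh|\leq6K_m\,\omega^2M^{m-2}N^{1-m}\delta.
\end{equation}
If $\omega\leq M$, Lemma \ref{lem:parts} with $j=\beta$ and $f=c$ gives $|\mathcal F_kh|\leq3\omega^mN^{1-m}\delta$, which implies \eqref{eq:hk}. If $\omega>M$, then $g=\frac{M^2}{2\omega^2}c$ satisfies \eqref{eq:g}. Lemma \ref{lem:bump}, followed by Lemma \ref{lem:parts} with $j=\beta$, gives
\begin{equation}\label{eq:high}
\frac{M^2}{2\omega^2}|\mathcal F_kh|=\langle\mathbf g,h\rangle\leq-\langle\mathbf f,h\rangle\leq3K_mM^mN^{1-m}\delta,
\end{equation}
which is again \eqref{eq:hk}.

On the other hand, $|\mathcal F_kh|=|2\sin(\pi k/N)|^\beta|\mathcal F_kw|\geq(4|k|/N)^\beta|\mathcal F_kw|$. Together with \eqref{eq:hk}, this proves \eqref{eq:coef}. Finally, \eqref{eq:main} follows from $\|P_Lw\|_\infty\leq\frac1N\sum_{|k|\leq L}|\mathcal F_kw|$.
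\end{proof}

\section{Appendix}
\subsection{Dependence of the constant on the order}
The order $r$ is treated as fixed in \cite{LW}, where the proof of Lemma 3.10 absorbs a factor $(2\pi)^{r+\beta}$ into the constant. Our constant $K_{r+\beta}$ grows faster than this. For completeness, we show that exponential growth can be recovered, and that it is necessary.

\begin{proposition}\label{pro:r}
Theorem \ref{thm:3} holds with implied constant $C_0^{\,r}$, where $C_0$ is absolute. Conversely, for $r\geq31$, any constant $C$ that is valid in \eqref{eq:LW} satisfies $C\geq(5/4)^r/(4r+4)^2$.
\end{proposition}
\begin{proof}
\emph{Upper bound.} Let $\mu<\infty$ be the supremum of $\langle\mathbf g,h\rangle$ over all $g$ satisfying \eqref{eq:g}. Fix a real Schwartz function $\rho$ with integral $1$ whose Fourier transform is supported in $[-1,1]$, and put $B=1+4K_3\int|\tau\rho(\tau)|\,d\tau$. Given such a $g$, take $f$ from Lemma \ref{lem:bump} with three controlled derivatives, and set
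\[
f_0(t)=\int_{\mathbb R}f\Big(t-\frac{\tau}{BM}\Big)\rho(\tau)\,d\tau.
\]
By the mean value theorem, $\|(f_0-f)^{(j)}\|_{L^\infty}\leq M^j/4$ for $j\leq2$, so $\langle\mathbf f_0-\mathbf f,h\rangle\leq\mu/2$. Also, $f_0$ is a trigonometric polynomial of degree at most $BM$, bounded by $K:=K_3\|\rho\|_{L^1}$. Bernstein's inequality therefore gives $\|f_0^{(j)}\|_{L^\infty}\leq K(2\pi BM)^j$ for all $j$. By Lemma \ref{lem:parts}, with $m=r+\beta$,
\[
\langle\mathbf g,h\rangle\leq\langle\mathbf f_0-\mathbf f,h\rangle-\langle\mathbf f_0,h\rangle\leq\mu/2+3K(2\pi BM)^mN^{1-m}\delta.
\]
Taking the supremum over $g$ shows that $K_m$ can be replaced by $2K(2\pi B)^m$ in the bound \eqref{eq:high} on $\langle\mathbf g,h\rangle$, and hence in \eqref{eq:hk}. All other constants in the proof are absolute.

\emph{Lower bound.} Take $\beta=1$, $M=N=4r+4\geq128$, $\delta=4^{-r}$ and $x=(1,1,0,0,1,1,0,0,\dots)$, with alphabets that contain $0$ and $1$. Then $q=x$, and $D_1x=(1,0,-1,0,\dots)$ satisfies the $\Lambda_M$-minimum separation condition. Identify a vector $v$ with the polynomial $\sum_nv_n\zeta^n$, and let
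\[
v=\eta\,(1+\zeta)\big[(1+\zeta)(1-\zeta^2)\big]^r,\qquad\eta=\frac\delta4\Big(\frac5{16}\Big)^r.
\]
For $\zeta=e^{2i\alpha}$, the bracket has modulus $8\cos^2\alpha\,|\sin\alpha|\leq16/(3\sqrt3)<16/5$, so $\|v\|_\infty\leq\delta/2$. The last $r$ entries of $v$ vanish, and hence $z=x-D^rv$ is feasible in \eqref{eq:dec3}. The nonzero entries of $D_1D^rv=\eta(1-\zeta^2)^{2r+1}$ have the same signs as the corresponding entries of $D_1x$, and their magnitudes add up to $2\eta4^r<1$. Thus $\|D_1\hat x\|_1\leq\|D_1z\|_1=\|D_1x\|_1-2\eta4^r$, and
\[
\|\hat x-x\|_\infty\geq\frac{\|D_1(\hat x-x)\|_1}{2N}\geq\frac{\eta4^r}N=\Big(\frac54\Big)^r\frac\delta{4N}.
\]
Since \eqref{eq:LW} with $L=N/2$ reads $\|\hat x-x\|_\infty\leq CN\delta/4$, the claim follows.
\end{proof}

\end{document}
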